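\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[A short proof of the sharp H\"ormander estimate]{A short proof of the sharp H\"ormander estimate for multi-parameter and multi-linear Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, He, Lu, Park and Zhang on multi-linear and multi-parameter Fourier multipliers with $L^u$-based Sobolev regularity, $1<u\le 2$. One argument covers every degree of multi-linearity, every number of parameters and the whole range of exponents. It rests on the classical Littlewood--Paley and Fefferman--Stein inequalities, and it needs no stopping times, Hardy spaces or multi-linear interpolation.
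\end{abstract}

\maketitle

\section{Introduction}

A bounded function $m$ on $\R^n$ defines an operator $f\mapsto (m\wh f\,)^\vee$ on $L^2(\R^n)$, where $\wh f(\xi)=\int f(x)e^{-2\pi i\langle x,\xi\rangle}\,dx$. Refining a theorem of Mihlin, H\"ormander \cite{Hor} showed that this operator is bounded on $L^p$ for all $1<p<\infty$ if the dyadic pieces of $m$, rescaled to the unit annulus, stay bounded in the Sobolev space $L^2_s$ for some $s>n/2$.

The $l$-linear counterpart of this operator is
$$
T_m(f_1,\dots,f_l)(x):=\int_{(\R^N)^l}m(\xi)\wh{f_1}(\xi_1)\cdots\wh{f_l}(\xi_l)\,e^{2\pi i\langle x,\xi_1+\dots+\xi_l\rangle}\,d\xi ,
$$
where $m$ is bounded and $f_1,\dots,f_l\in\mathscr S(\R^N)$. Symbols of Mihlin type were treated in \cite{CM,KS,GT}. Sobolev conditions were introduced by Tomita \cite{Tom} and developed by Grafakos and Si \cite{GS}. For $N=n$, the optimal $L^2$-based condition is, up to endpoints, the following one.

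\begin{thmA}[\cite{LHH}]
Let $0<p_1,\dots,p_l<\infty$ and $\frac1p=\sum_i\frac1{p_i}$. If the rescaled dyadic pieces of $m$ are bounded in $L^2_s(\R^{ln})$, where
$$
\frac sn>\frac l2\qquad\text{and}\qquad \frac sn>\sum_{i=1}^l\max\Big\{\frac1{p_i},\frac12\Big\}-\frac12,
$$
then $T_m$ maps the product of Hardy spaces $H^{p_1}\times\dots\times H^{p_l}$ into $L^p$.
\end{thmA}

In the theory with $d$ parameters one takes $N=dn$ and writes $\xi_i=(\xi_{i,1},\dots,\xi_{i,d})$ with $\xi_{i,j}\in\R^n$. Each of the blocks $\xi^j:=(\xi_{1,j},\dots,\xi_{l,j})\in\R^{ln}$ is now dilated independently. The basic result for smooth symbols is due to Muscalu, Pipher, Tao and Thiele; see also \cite{LM}.

\begin{thmB}[\cite{MPTT1,MPTT2}]
Let $n=1$, and assume that $|\partial_{\xi^1}^{\alpha_1}\cdots\partial_{\xi^d}^{\alpha_d}m(\xi)|\lesssim\prod_j|\xi^j|^{-|\alpha_j|}$ up to a sufficiently high order. Then $T_m$ maps $L^{p_1}\times\dots\times L^{p_l}$ into $L^p$ whenever $1<p_i\le\infty$ and $\frac1p=\sum_i\frac1{p_i}>0$.
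\end{thmB}

Chen and Lu \cite{CL} and Grafakos, He, Nguyen and Yan \cite{GHNY} obtained versions of Theorem~B with limited smoothness. The range of Theorem~A, for $p_i>1$, was reached by Chen, He, Lu, Park and Zhang \cite{CHLPZ}. To state their result, fix $\Theta_1,\dots,\Theta_d\in\mathscr S(\R^{ln})$ such that $\wh{\Theta_j}$ is supported in $\{1/2\le|\zeta|\le2\}$ and
\begin{equation}\label{partition}
\sum_{\nu\in\Z}\wh{\Theta_j}(2^{-\nu}\zeta)=1,\qquad \zeta\ne0 .
\end{equation}
(This customary normalization is no restriction; see Remark~\ref{cutoff}.) For $k\in\Z^d$, let $2^k\xi$ be the point with blocks $2^{k_j}\xi^j$, and put
$$
m_k(\xi):=m(2^k\xi)\prod_{j=1}^d\wh{\Theta_j}(\xi^j),\qquad
\mA^u_{s_1,\dots,s_d}[m]:=\sup_{k\in\Z^d}\Big\|\prod_{j=1}^d(1-\Delta_{\xi^j})^{s_j/2}m_k\Big\|_{L^u}.
$$

\begin{theorem}[{\cite[Theorem 1]{CHLPZ}}]\label{main}
Let $1<u\le2$, $1<p_1,\dots,p_l<\infty$ and $\frac1p=\sum_{i=1}^l\frac1{p_i}$. Assume that
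\begin{equation}\label{hyp}
s_j>\frac{ln}u\qquad\text{and}\qquad \frac1p-\frac1{u'}<\frac{s_j}n+\sum_{i\in I}\Big(\frac1{p_i}-\frac1u\Big)
\end{equation}
for every $1\le j\le d$ and every $I\subset\{1,\dots,l\}$. Then, for all $f_1,\dots,f_l\in\mathscr S(\R^{dn})$,
$$
\|T_m(f_1,\dots,f_l)\|_{L^p(\R^{dn})}\lesssim\mA^u_{s_1,\dots,s_d}[m]\prod_{i=1}^l\|f_i\|_{L^{p_i}(\R^{dn})}.
$$
\end{theorem}

When $l=2$, the conditions with $I\neq\emptyset$ follow from $s_j>2n/u$, so the bilinear bi-parameter result \cite[Theorem 2]{CHLPZ} is a special case. The counterexamples of \cite[Theorem 3]{CHLPZ}, which we do not revisit, show that \eqref{hyp} is necessary up to endpoints. Here and below we refer to the arXiv version of \cite{CHLPZ}.

\medskip

Our purpose is to give a simpler proof of Theorem~\ref{main}. The proof in \cite{CHLPZ}, the only earlier one we know, is written out for $l=d=2$ and outlined in general. It splits $T_m$ into paraproducts and controls them by families of hybrid square and maximal operators, whose norms are tracked through local Bernstein inequalities. For $p\le1$, the bump functions are expanded in a series in space and then in a series in frequency, and three simultaneous stopping-time decompositions give a weak-type bound. The full range \eqref{hyp} then comes from multi-linear interpolation and the computation of a convex hull. We replace these steps by three observations.

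\begin{enumerate}
\item[(i)] One may divide $m_k$ by any fixed smooth function with no zero on the product of annuli. Compactly supported bump functions can therefore be inserted exactly, with no tails, and the paraproduct decomposition becomes the single identity \eqref{P}.
\item[(ii)] A Young inequality, symmetric in the $l$ inputs and the dual function, gives the whole range \eqref{hyp} at a single scale. The numerical inequality \eqref{numerical} does the work of the interpolation and the convex hull.
\item[(iii)] For $p<2$, one tests $T_m(f_1,\dots,f_l)$ against itself outside one exceptional set. This gives the distribution inequality \eqref{dist}, which integrates directly to the strong-type bound.
\end{enumerate}

Several ingredients are borrowed. Cutting the kernel into dyadic shells, averaging at the scale of the shell, and changing variables to put an $L^1$ norm on one function all come from \cite{LHH,CHLPZ}. The use of two cancellative positions in each parameter comes from \cite{MPTT1,MPTT2}, as does the pairing of compactly supported bumps with an enlarged exceptional set. Square functions of strong maximal functions are used as in \cite{CL,GHNY}. The division in (i) is the usual way to build a Calder\'on reproducing formula; compare \cite{CF}. Multi-linear Young inequalities like the one in (ii) go back to Oberlin \cite{Ob}. Inequalities of the form \eqref{dist} were used for area integrals by Fefferman and Stein \cite{FS2}, and on product spaces in \cite{GuS,Mer}. Our contribution is the way these devices are combined.

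Section~\ref{prelim} recalls the two classical inequalities that we need. In Section~\ref{reduction} we deduce Theorem~\ref{main} from a localized estimate, Proposition~\ref{local}, which is proved in Section~\ref{proofsec}.

\medskip

\noindent{\bf Notation.}
We write $\N_0=\{0,1,2,\dots\}$ and $|M|=M_1+\dots+M_d$ for $M\in\N_0^d$. The conjugate exponent of $q$ is $q'$. Constants implicit in $\lesssim$ depend only on $l,d,n$, the exponents and the fixed auxiliary functions. A \emph{rectangle} $R\subset\R^{dn}$ is a product of $d$ axis-parallel cubes in $\R^n$, and $cR$ is its concentric dilate. For $k\in\Z^d$, let $\mD_k$ be the partition of $\R^{dn}$ into dyadic rectangles whose $j$th cube has side length $2^{-k_j}$.

\section{Preliminaries: Maximal and square functions}\label{prelim}

For $r\ge1$ we set
$$
\langle f\rangle_{r,R}:=\Big(\frac1{|R|}\int_R|f|^r\Big)^{1/r},\qquad \mM_rf(x):=\sup_{R\ni x}\,\langle f\rangle_{r,R}.
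$$
Thus $\mM:=\mM_1$ is the strong maximal operator. The Fefferman--Stein inequality \cite{FS1}, applied in each of the $d$ variables, gives
\begin{equation}\label{FS}
\big\|\{\mM g_\nu\}_\nu\big\|_{L^q(\ell^t)}\lesssim\big\|\{g_\nu\}_\nu\big\|_{L^q(\ell^t)},\qquad 1<q,t<\infty.
\end{equation}

Fix $\varphi\in C_c^\infty(\R^n)$, supported in the unit ball, with $\wh\varphi(\eta)>0$ for $|\eta|\le2l$. Any even nonnegative bump with integral one and small enough support will do. Define $\psi$ by $\wh\psi(\eta)=|\eta|^2\wh\varphi(\eta)$. As a multiple of the Laplacian of $\varphi$, it is also supported in the unit ball, and
\begin{equation}\label{psi}
\wh\psi(0)=0,\qquad \wh\psi(\eta)>0\quad\text{for }0<|\eta|\le2l .
\end{equation}
For $J\subset\{1,\dots,d\}$ and $k\in\Z^d$, define an operator on $\R^{dn}$ by
$$
\wh{\Delta_k^Jf}(\eta_1,\dots,\eta_d):=\wh f(\eta_1,\dots,\eta_d)\prod_{j\in J}\wh\psi(2^{-k_j}\eta_j).
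$$
It depends only on $(k_j)_{j\in J}\in\Z^J$. When $J=\emptyset$ it is the identity, and $\Z^J$ is a single point. The multi-parameter Littlewood--Paley inequality states that
\begin{equation}\label{LP}
\big\|\{\Delta^J_kf\}_{k\in\Z^J}\big\|_{L^q(\ell^2)}\lesssim\|f\|_{L^q},\qquad1<q<\infty .
\end{equation}
As usual, it follows by applying the Mihlin multipliers $\sum_\nu\pm\wh\psi(2^{-\nu}\eta_j)$, $j\in J$, in succession and averaging over the signs; see \cite[Chapter 6]{Gra}.

The only auxiliary operator we need is
$$
S_rf:=\sum_{J\subset\{1,\dots,d\}}\Big(\sum_{k\in\Z^J}\big(\mM_r\Delta_k^Jf\big)^2\Big)^{1/2}.
$$
By \eqref{FS} with exponents $q/r$ and $2/r$, followed by \eqref{LP},
\begin{equation}\label{S}
\|S_rf\|_{L^q}\lesssim\|f\|_{L^q},\qquad 1\le r<\min\{q,2\},\quad q<\infty .
\end{equation}

\section{The main reduction}\label{reduction}

From now on $1<u\le2$, $s:=\min_js_j$, and $f_1,\dots,f_l$ are Schwartz functions. We normalize $\mA^u_{s_1,\dots,s_d}[m]=1$ and write $F:=T_m(f_1,\dots,f_l)$. Note that $F\in L^2$, because $|\wh F|\le\|m\|_{L^\infty}|\wh{f_1}|*\dots*|\wh{f_l}|$. For a measurable set $\Omega\subset\R^{dn}$, put
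$$
\wt\Omega:=\big\{\mM\chi_\Omega>\tfrac12\,7^{-dn}\big\}.
$$
Since $\mM$ is bounded on $L^2$, we have $|\wt\Omega|\lesssim|\Omega|$.

\begin{proposition}\label{local}
Let $r_0,\dots,r_l\in[1,u]$ satisfy
\begin{equation}\label{r}
1+\frac lu\le\sum_{i=0}^l\frac1{r_i}<1+\frac sn .
\end{equation}
Then for every measurable $\Omega\subset\R^{dn}$ and every $f_0\in L^2(\R^{dn})$ vanishing on $\wt\Omega$,
$$
\Big|\int_{\R^{dn}}Ff_0\Big|\lesssim\int_{\Omega^c}\prod_{i=0}^lS_{r_i}f_i .
$$
\end{proposition}

We first show that this implies the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $p_0:=p'$ if $p\ge2$, and $p_0:=2$ if $p<2$. We claim that
$$
\rho:=\sum_{i=0}^l\max\Big\{\frac1{p_i},\frac1u\Big\}<1+\frac sn .
$$
If $p_0\ge u$, this is the second condition in \eqref{hyp} with $I=\{i\ge1:p_i>u\}$. If $p_0<u$, then $p_i\ge p>2\ge u$ for all $i\ge1$. Hence $\rho=\frac1{p_0}+\frac lu$, and the claim follows from the first condition in \eqref{hyp}.

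As the $r_i$ vary in the intervals $1<r_i<\min\{p_i,u\}$, the sum $\sum_{i=0}^l\frac1{r_i}$ takes every value in $(\rho,l+1)$. Both $\rho$ and $1+\frac lu$ are less than $\min\{l+1,1+\frac sn\}$, so we may fix such $r_i$ satisfying \eqref{r}. By \eqref{S}, $S_{r_i}$ is bounded on $L^{p_i}$ for $0\le i\le l$. By H\"older's inequality it is therefore enough to prove that
$$
\|F\|_{L^p}\lesssim\|G\|_{L^p},\qquad\text{where }G:=\prod_{i=1}^lS_{r_i}f_i .
$$

If $p\ge2$, take $\Omega=\emptyset$. Proposition~\ref{local} gives $|\int Ff_0|\lesssim\|G\|_{L^p}\|f_0\|_{L^{p'}}$ for all $f_0\in L^2\cap L^{p'}$, and we conclude by duality.

If $p<2$, let $\lambda>0$ and take $\Omega=\{G>\lambda\}$ and $f_0=\overline F\chi_{(\wt\Omega)^c}$. Then
$$
\|f_0\|_{L^2}^2=\int Ff_0\lesssim\int_{\Omega^c}G\,S_{r_0}f_0\lesssim\|G\|_{L^2(\Omega^c)}\|f_0\|_{L^2},
$$
so $\|f_0\|_{L^2}\lesssim\|G\|_{L^2(\Omega^c)}$. By Chebyshev's inequality,
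\begin{equation}\label{dist}
|\{|F|>\lambda\}|\le|\wt\Omega|+\lambda^{-2}\|f_0\|_{L^2}^2\lesssim|\{G>\lambda\}|+\lambda^{-2}\int_{\{G\le\lambda\}}G^2 .
\end{equation}
Integrating against $p\lambda^{p-1}\,d\lambda$, we obtain $\|F\|_{L^p}^p\lesssim\big(1+\frac p{2-p}\big)\|G\|_{L^p}^p$.
\end{proof}

\section{Proof of Proposition \ref{local}}\label{proofsec}

Fix $r_0,\dots,r_l\in[1,u]$ satisfying \eqref{r}, and let
$$
\epsilon:=s+n-\sum_{i=0}^l\frac n{r_i}>0 .
$$
The variable $y\in(\R^{dn})^l$ dual to $\xi$ has components $y_i$ and blocks $y^j$, as $\xi$ does. To treat the dual function like the others, we put
$$
\xi_0:=-(\xi_1+\dots+\xi_l),\qquad y_0:=0 .
$$
For bounded $\sigma$, $g_0\in L^2$ and $g_1,\dots,g_l\in\mathscr S$, Parseval's identity gives
\begin{equation}\label{form}
\Lambda_\sigma(g_0,\dots,g_l):=\int T_\sigma(g_1,\dots,g_l)\,g_0=\int\sigma(\xi)\prod_{i=0}^l\wh{g_i}(\xi_i)\,d\xi ,
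\end{equation}
and the product $\prod_{i=0}^l\wh{g_i}(\xi_i)$ is integrable. If $\sigma$ also has compact support, then
\begin{equation}\label{kernel}
\Lambda_\sigma(g_0,\dots,g_l)=\iint\sigma^\vee(y)\prod_{i=0}^lg_i(x-y_i)\,dy\,dx .
\end{equation}

\subsection{A Young inequality}

\begin{lemma}\label{young}
For $K\in L^{u'}((\R^{dn})^l)$ and $h_i\in L^{r_i}\cap L^\infty(\R^{dn})$,
$$
\iint|K(y)|\prod_{i=0}^l|h_i(x-y_i)|\,dy\,dx\le(l+1)\|K\|_{L^{u'}}\prod_{i=0}^l\max\big\{\|h_i\|_{L^{r_i}},\|h_i\|_{L^\infty}\big\}.
$$
\end{lemma}

\begin{proof}
We may assume that each maximum equals $1$. Then $H_i:=|h_i|^{r_i}$ satisfies $H_i\le1$ and $\int H_i\le1$. The numbers $\frac1{r_i}-\frac1u$ are nonnegative, and by \eqref{r} their sum is at least $\frac1{u'}$. Hence, for $t_0,\dots,t_l\in[0,1]$,
\begin{equation}\label{numerical}
\prod_{i=0}^lt_i^{1/r_i}\le\big(\max_at_a\big)^{1/u'}\prod_{i=0}^lt_i^{1/u}\le\sum_{a=0}^lt_a\prod_{i\ne a}t_i^{1/u}.
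\end{equation}
Apply this with $t_i=H_i(x-y_i)$. After the substitution $z=x-y_a$, the $a$th term contributes
$$
\int H_a(z)\int|K(y)|\prod_{i\ne a}H_i(z+y_a-y_i)^{1/u}\,dy\,dz .
$$
The linear map $y\mapsto(y_a-y_i)_{0\le i\le l,\ i\ne a}$ of $(\R^{dn})^l$ has determinant $\pm1$. By H\"older's inequality, the inner integral is thus at most $\|K\|_{L^{u'}}\prod_{i\ne a}\|H_i\|_{L^1}^{1/u}$. So each of the $l+1$ terms contributes at most $\|K\|_{L^{u'}}$.
\end{proof}

\subsection{The estimate at a single scale}

Let
$$
U:=\big\{\xi:\ 1/2\le|\xi^j|\le2\text{ for }1\le j\le d\big\}.
$$
On $U$ we have $|\xi_{i,j}|\le2l$ for all $0\le i\le l$ and all $j$. For bounded $\sigma$ supported in $U$, define
$$
\|\sigma\|_*:=\|w\sigma^\vee\|_{L^{u'}},\qquad w(y):=\prod_{j=1}^d(1+|y^j|)^s .
$$
If $\beta$ is smooth in a neighborhood of $U$, then
\begin{equation}\label{mult}
\|\beta\sigma\|_*\le C_\beta\|\sigma\|_* .
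\end{equation}
Indeed, we may assume that $\beta\in C_c^\infty$. Since $w(y+z)\le w(y)w(z)$, Minkowski's inequality gives \eqref{mult} with $C_\beta=\|w\beta^\vee\|_{L^1}$.

\begin{lemma}\label{single}
Let $\sigma$ be bounded and supported in $U$, and let $k\in\Z^d$. For $g_0\in L^2$ and $g_1,\dots,g_l\in\mathscr S$,
$$
\big|\Lambda_{\sigma(2^{-k}\cdot)}(g_0,\dots,g_l)\big|\lesssim\|\sigma\|_*\sum_{M\in\N_0^d}2^{-\epsilon|M|}\sum_{R\in\mD_{k-M}}|R|\prod_{i=0}^l\langle g_i\rangle_{r_i,5R}.
$$
\end{lemma}

\begin{proof}
By dilation and homogeneity we may assume that $k=0$ and $\|\sigma\|_*=1$. Let $\Phi:=\varphi\otimes\dots\otimes\varphi$ on $\R^{dn}$. The function $\prod_{i=0}^l\wh\Phi(\xi_i)$ is positive on $U$, so we can define
$$
K:=\Big(\sigma(\xi)\Big/\prod_{i=0}^l\wh\Phi(\xi_i)\Big)^\vee .
$$
Then $\|wK\|_{L^{u'}}\lesssim1$ by \eqref{mult}, while \eqref{form} and \eqref{kernel} give
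\begin{equation}\label{smoothed}
|\Lambda_\sigma(g_0,\dots,g_l)|\le\iint|K(y)|\prod_{i=0}^l|(\Phi*g_i)(x-y_i)|\,dy\,dx .
\end{equation}

Let $E_M$ be the set of $y$ such that, for each $j$, $M_j$ is the least nonnegative integer with $|y^j|\le2^{M_j}$. Since $w\gtrsim2^{s|M|}$ on $E_M$, we have $\|K\chi_{E_M}\|_{L^{u'}}\lesssim2^{-s|M|}$. The sets $R\times E_M$, with $M\in\N_0^d$ and $R\in\mD_{-M}$, partition the domain of integration in \eqref{smoothed}.

If $(x,y)\in R\times E_M$, then every $x-y_i$ lies in $3R$. On this set we may therefore replace $\Phi*g_i$ by $h_i:=\Phi*(g_i\chi_{5R})$, because $\varphi$ is supported in the unit ball and the sides of $R$ have length at least $1$. By the inequalities of Minkowski and H\"older,
$$
\max\big\{\|h_i\|_{L^{r_i}},\|h_i\|_{L^\infty}\big\}\lesssim\|g_i\|_{L^{r_i}(5R)}\lesssim|R|^{1/r_i}\langle g_i\rangle_{r_i,5R}.
$$
Lemma~\ref{young} now bounds the integral over $R\times E_M$ by a constant times
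$$
2^{-s|M|}\prod_{i=0}^l|R|^{1/r_i}\langle g_i\rangle_{r_i,5R}=2^{-\epsilon|M|}|R|\prod_{i=0}^l\langle g_i\rangle_{r_i,5R},
$$
where we used $|R|=2^{n|M|}$. Summing over $R$ and $M$ finishes the proof.
\end{proof}

\subsection{The sum over all scales}

\begin{proof}[Proof of Proposition~\ref{local}]
Let $\mJ$ be the finite set of tuples $(J_0,\dots,J_l)$ of subsets of $\{1,\dots,d\}$ such that every $j$ belongs to exactly two of the $J_i$. Expanding the product, we have
\begin{equation}\label{P}
P(\xi):=\prod_{j=1}^d\ \sum_{0\le a<b\le l}\wh\psi(\xi_{a,j})\wh\psi(\xi_{b,j})=\sum_{(J_0,\dots,J_l)\in\mJ}\ \prod_{i=0}^l\prod_{j\in J_i}\wh\psi(\xi_{i,j}).
\end{equation}
For $\xi\in U$ and each $j$, the vectors $\xi_{0,j},\dots,\xi_{l,j}$ sum to zero and do not all vanish, so at least two of them are nonzero. Thus $P>0$ on $U$ by \eqref{psi}.

Put $\sigma_k:=m_k/P$, which is supported in $U$. By \eqref{mult} and the Hausdorff--Young inequality,
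\begin{equation}\label{HY}
\|\sigma_k\|_*\lesssim\|m_k\|_*\lesssim\mA^u_{s_1,\dots,s_d}[m]=1 .
\end{equation}
By \eqref{partition}, $m(\xi)=\sum_{k\in\Z^d}\sigma_k(2^{-k}\xi)P(2^{-k}\xi)$ almost everywhere, with uniformly bounded partial sums. Inserting this and \eqref{P} into \eqref{form}, and using dominated convergence, we get
\begin{equation}\label{decomp}
\int Ff_0=\sum_{k\in\Z^d}\ \sum_{(J_0,\dots,J_l)\in\mJ}\Lambda_{\sigma_k(2^{-k}\cdot)}\big(\Delta_k^{J_0}f_0,\dots,\Delta_k^{J_l}f_l\big).
\end{equation}

Fix one term of \eqref{decomp} and apply Lemma~\ref{single} to it, with $g_i:=\Delta_k^{J_i}f_i$. Consider a rectangle $R\in\mD_{k-M}$, where $M\in\N_0^d$.

Suppose first that $|R\cap\Omega|>|R|/2$. Then $7R\subset\wt\Omega$, so $f_0$ vanishes on $7R$. The operator $\Delta_k^{J_0}$ is convolution with a finite measure supported in $\{x:|x_j|\le2^{-k_j}\text{ for all }j\}$, and the $j$th side length of $R$ is at least $2^{-k_j}$. Hence $g_0=0$ almost everywhere on $5R$, and $R$ contributes nothing.

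For all other $R$ we have $|R|\le2|R\setminus\Omega|$. Since $\langle g_i\rangle_{r_i,5R}\le\mM_{r_i}g_i$ on $R$, and the rectangles of $\mD_{k-M}$ are disjoint, it follows that
$$
\sum_{R\in\mD_{k-M}}|R|\prod_{i=0}^l\langle g_i\rangle_{r_i,5R}\le2\int_{\Omega^c}\prod_{i=0}^l\mM_{r_i}g_i .
$$
The right-hand side does not depend on $M$, and $\sum_M2^{-\epsilon|M|}<\infty$. With \eqref{HY} and \eqref{decomp}, this yields
$$
\Big|\int Ff_0\Big|\lesssim\sum_{(J_0,\dots,J_l)\in\mJ}\int_{\Omega^c}\sum_{k\in\Z^d}\prod_{i=0}^l\mM_{r_i}\Delta_k^{J_i}f_i .
$$

Each $k_j$ occurs in exactly two of the $l+1$ factors. The Cauchy--Schwarz inequality in $k_1$ replaces the two factors containing $k_1$ by their $\ell^2$ norms in $k_1$ and leaves the others unchanged. Repeating this in $k_2,\dots,k_d$, we obtain pointwise
$$
\sum_{k\in\Z^d}\prod_{i=0}^l\mM_{r_i}\Delta_k^{J_i}f_i\le\prod_{i=0}^l\Big(\sum_{k\in\Z^{J_i}}\big(\mM_{r_i}\Delta_k^{J_i}f_i\big)^2\Big)^{1/2}\le\prod_{i=0}^lS_{r_i}f_i .
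$$
This proves Proposition~\ref{local}, and with it Theorem~\ref{main}.
\end{proof}

\begin{remark}\label{cutoff}
The Sobolev condition entered only through the bound on $\|m_k\|_*$ in \eqref{HY}. Consequently \eqref{partition} can be weakened to the non-degeneracy condition $Q_j(\zeta):=\sum_\nu|\wh{\Theta_j}(2^{-\nu}\zeta)|^2>0$ for $\zeta\ne0$. Indeed, multiplying $\wh{\Theta_j}$ by the smooth function $\overline{\wh{\Theta_j}}/Q_j$ restores \eqref{partition}, and by \eqref{mult} this increases $\|m_k\|_*$ by at most a constant factor.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CF} S.-Y. A. Chang and R. Fefferman, \emph{A continuous version of duality of $H^1$ with BMO on the bidisc}, Ann. of Math. \textbf{112} (1980), 179--201.

\bibitem{CHLPZ} J. Chen, D. He, G. Lu, B. J. Park and L. Zhang, \emph{A sharp H\"ormander estimate for multi-parameter and multi-linear Fourier multiplier operators}, Math. Ann. \textbf{390} (2024), 5923--5985; arXiv:2306.08462.

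\bibitem{CL} J. Chen and G. Lu, \emph{H\"ormander type theorems for multi-linear and multi-parameter Fourier multiplier operators with limited smoothness}, Nonlinear Anal. \textbf{101} (2014), 98--112.

\bibitem{CM} R. Coifman and Y. Meyer, \emph{Commutateurs d'int\'egrales singuli\`eres et op\'erateurs multilin\'eaires}, Ann. Inst. Fourier \textbf{28} (1978), 177--202.

\bibitem{FS1} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. \textbf{93} (1971), 107--115.

\bibitem{FS2} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972), 137--193.

\bibitem{Gra} L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, 2014.

\bibitem{GHNY} L. Grafakos, D. He, H. V. Nguyen and L. Yan, \emph{Multilinear multiplier theorems and applications}, J. Fourier Anal. Appl. \textbf{25} (2019), 959--994; arXiv:1511.08117.

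\bibitem{GS} L. Grafakos and Z. Si, \emph{The H\"ormander multiplier theorem for multilinear operators}, J. Reine Angew. Math. \textbf{668} (2012), 133--147.

\bibitem{GT} L. Grafakos and R. H. Torres, \emph{Multilinear Calder\'on--Zygmund theory}, Adv. Math. \textbf{165} (2002), 124--164.

\bibitem{GuS} R. F. Gundy and E. M. Stein, \emph{$H^p$ theory for the poly-disc}, Proc. Nat. Acad. Sci. U.S.A. \textbf{76} (1979), 1026--1029.

\bibitem{Hor} L. H\"ormander, \emph{Estimates for translation invariant operators in $L^p$ spaces}, Acta Math. \textbf{104} (1960), 93--140.

\bibitem{KS} C. E. Kenig and E. M. Stein, \emph{Multilinear estimates and fractional integration}, Math. Res. Lett. \textbf{6} (1999), 1--15.

\bibitem{LM} M. Lacey and J. Metcalfe, \emph{Paraproducts in one and several parameters}, Forum Math. \textbf{19} (2007), 325--351; arXiv:math/0502334.

\bibitem{LHH} J. Lee, Y. Heo, S. Hong, J. B. Lee, B. J. Park, Y. Park and C. W. Yang, \emph{The H\"ormander multiplier theorem for $n$-linear operators}, Math. Ann. \textbf{381} (2021), 499--555.

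\bibitem{Mer} K. G. Merryfield, \emph{On the area integral, Carleson measures and $H^p$ in the polydisc}, Indiana Univ. Math. J. \textbf{34} (1985), 663--685.

\bibitem{MPTT1} C. Muscalu, J. Pipher, T. Tao and C. Thiele, \emph{Bi-parameter paraproducts}, Acta Math. \textbf{193} (2004), 269--296.

\bibitem{MPTT2} C. Muscalu, J. Pipher, T. Tao and C. Thiele, \emph{Multi-parameter paraproducts}, Rev. Mat. Iberoam. \textbf{22} (2006), 963--976.

\bibitem{Ob} D. M. Oberlin, \emph{A multilinear Young's inequality}, Canad. Math. Bull. \textbf{31} (1988), 380--384.

\bibitem{Tom} N. Tomita, \emph{A H\"ormander type multiplier theorem for multilinear operators}, J. Funct. Anal. \textbf{259} (2010), 2028--2044.

\end{thebibliography}

\end{document}
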